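\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The number of curves of genus $4$ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, valid in every characteristic, for the number of isomorphism classes of curves of genus $4$ over $\FF_q$. It is a polynomial in $q$ on residue classes. We prove that no formula of this kind exists in any genus $g\ge 8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_g(q)$ be the number of $\FF_q$-isomorphism classes of smooth, projective, geometrically connected curves of genus $g\geq 2$ over $\FF_q$. It differs from the number of points $\#\M_g(\FF_q)$ of the moduli stack, to which all the twists of a curve together contribute only $1$.

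The number $N_2(q)$ was determined in \cite{Ca, CNP}. For plane quartics see \cite{Be0, LRRS, NR}, and for hyperelliptic curves see \cite{Na}. In genus $4$ one has
\begin{equation}\label{m4}
\#\M_4(\FF_q)=q^9+q^8+q^7-q^6
\end{equation}
for all $q$, see \cite{BT, BFP}. Xarles \cite{X} found $N_4(2)=1044$ by listing the curves, but as far as we know no formula for $N_4(q)$ was available. Here we determine $N_4(q)$ for every $q$ (Theorem \ref{main}). The starting point is that $N_g(q)$ is a weighted count of pairs $(C,\sigma)$ with $\sigma\in\Aut C$. Stratifying by the order $n$ of $\sigma$ and the genus $h$ of $C/\sigma$, we get
\begin{equation}\label{sum}
N_g(q)=\sum_{n,h}c_{n,h},
\end{equation}
where $c_{n,h}$ counts cyclic covers. Over $\mathbb C$ this decomposition was used by Harer and Zagier \cite{HZ}, and its pieces were studied by Pagani \cite{Pa}. We evaluate them, including the wildly ramified ones, by class field theory.

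As in lower genus, the answer is a polynomial in $q$ on each residue class modulo a fixed integer. One may ask how long this persists. Canning, Larson, Payne and Willwacher \cite{CLPW} proved that $\#\M_g(\FF_q)$ is a polynomial if and only if $g\le 8$. This does not decide the question for $N_g(q)$. In Section \ref{sec5} we show that for every $g\ge8$ the function $N_g$ is not polynomial on residue classes, because of a modular form of level $2g-2$. We do not decide the cases $g=5,6,7$.

In what follows $p$ is the characteristic of $\FF_q$. The symbols $\e_m$, $\eta_m$ and $\theta$ equal $1$ if $q\equiv 1 \pmod m$, $q\equiv\pm1\pmod m$ and $q\equiv 1,7\pmod{16}$ respectively, and equal $0$ otherwise.

\section{Automorphisms of curves of genus $4$}\label{sec2}

The \emph{mass} of a class of objects over $\FF_q$ is the sum of $1/\#\Aut$ over the isomorphism classes. If the geometric automorphism groups are finite, the mass equals the number of geometric isomorphism classes fixed by Frobenius, cf.\ \cite{GV}. The pairs $(C,\sigma)$ with a given $C$ have mass $1$. This proves \eqref{sum}, with $c_{n,h}$ the mass of the pairs with invariants $n$ and $h$.

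A pair with quotient $D=C/\sigma$ is given by a homomorphism $\chi$ from the id\`ele class group of $D$ to $\ZZ/n$ which is surjective on the classes of degree $0$. Let $\chi_v$ be its restriction to the units $\mathcal O_v^*$, and let $f(\chi_v)$ be the conductor exponent. The curve $C$ has genus $4$ if and only if
\begin{equation}\label{rh}
6=n(2h-2)+\sum_v d_v\deg v,\qquad d_v=\sum_{j=0}^{n-1}f(j\chi_v).
\end{equation}
Thus $c_{n,h}$ is the sum, over the curves $D$ of genus $h$, of the number of such $\chi$ divided by $n\,\#\Aut D$.

We count the $\chi$ with a Poisson formula of the kind used by Wright \cite{Wr}. Let $J$ be the Jacobian of $D$. For $T\in J(\FF_q)[n]$ choose a function $f_T$ whose divisor is $n$ times a divisor in the class $T$. At each place $f_T$ is a unit up to an $n$-th power, so $\chi_v(f_T)$ makes sense. Put $\zeta=e^{2\pi i/n}$.

\begin{lemma}\label{poisson}
Let $\chi_v:\mathcal O_v^*\to\ZZ/n$ be characters, almost all zero. If $\sum_v\chi_v$ is non-zero on $\FF_q^*$, they do not come from an id\`ele class character. Otherwise the number of id\`ele class characters with values in $\ZZ/n$ from which they come is
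$$
n\sum_{T\in J(\FF_q)[n]}\ \prod_v\zeta^{\chi_v(f_T)}.
$$
\end{lemma}
\proof
An extension exists if and only if $\sum\chi_v$ kills the elements of $\prod\mathcal O_v^*$ that become $n$-th powers of id\`ele classes. Up to $n$-th powers, these are the products of a constant and an $f_T$. If there is one extension, there are $\#\mathrm{Hom}(\mathrm{Pic}\,D,\ZZ/n)=n\,\#J(\FF_q)[n]$ of them. Now use orthogonality of characters on $J(\FF_q)[n]$.
\qed

\medskip
\textbf{Tame automorphisms.} Suppose $p\nmid n$. Each geometric branch point has a non-zero label in $\ZZ/n$. The labels add up to zero, and Frobenius multiplies them by $q$. A label of order $m$ contributes $n-n/m$ to \eqref{rh}. We call the multiset of labels the \emph{type}.

For $h=0$ the labels generate $\ZZ/n$, and $n\le 18$ by Wiman's bound. Solving \eqref{rh} gives $65$ types. Table 1 lists one from each orbit of $(\ZZ/n)^*$, with exponents for repetitions. The last column is explained in Section \ref{sec3}.
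$$
\begin{array}{|r|l|c|l|}\hline
n&\text{type}&\text{size of orbit}&\text{total mass}\\ \hline
2&(1^{10})&1&q^7\\
3&(1^6)&2&2\e_3q^3\\
 &(1^3,2^3)&1&q^3-q^2+1-2\e_3\\
4&(1,3,2^4)&1&q^3-q^2+(2\e_4-1)(q-1)\\
 &(1^3,3,2)&2&2\e_4(q^2-q+1)\\
5&(1^3,2)&4&4\e_5q\\
 &(1^2,4^2)&2&2\eta_5(q-1)\\
 &(1,2,3,4)&1&q-2\eta_5\\
6&(2^3,3^2)&2&2\e_3(q^2-q)\\
 &(1,2,3^3)&2&2\e_3(q^2-q+1)\\
 &(1^2,2^2)&2&2\e_3(q-1)\\
 &(1^3,3)&2&2\e_3q\\
 &(1,2,4,5)&1&q-2\\
8&(1,7,4^2)&2&2\eta_8(q-1)\\
9&(1^2,7)&6&6\e_9\\
10&(2,8,5^2)&2&2\eta_5(q-1)\\
 &(1^2,8),\ (1,3,6)&4,\ 4&8\e_5\\
12&(1,7,4)&2&2\e_3\\
 &(1,2,9)&4&4\e_{12}\\
15&(1,5,9)&8&8\e_{15}\\
16&(1,7,8)&4&4\theta\\
18&(1,8,9)&6&6\e_9\\ \hline
\end{array}
$$
\centerline{\sc Table 1: \rm Tame Automorphisms with Rational Quotient}
\medskip

For $h=1$ the solutions are: $n=2$ with type $(1^6)$; $n=3$ with $(1^3)$ or $(2^3)$; $n=4$ with $(1,3)$; and $n=6$ with $(3^2)$. For $h=2$ they are $n=2$ with $(1^2)$, and $n=3$ without ramification. As a check, the orbifold Euler characteristics of these $72$ strata and of $\M_4$ add up to $2$, the Euler characteristic of the coarse moduli space \cite{HZ}.

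\medskip
\textbf{Wild automorphisms.} We use standard facts on ramification from \cite{Se}. At a place with residue field $\FF_Q$, a character of order $p$ has conductor exponent $j+1$ with $p\nmid j$. There are
\begin{equation}\label{local}
(Q-1)Q^{\,j-1-\lfloor j/p\rfloor}
\end{equation}
such characters. For $n=p$ and $h=0$, equation \eqref{rh} forces $p-1\mid 8$. For $n=p$ and $h\geq 1$ it forces $p\le3$, with $h\le 2$. So $p\in\{2,3,5\}$.

\begin{lemma}\label{psquare}
If $p^2\mid n$, then $n=4$ and $h=0$. In that case $c_{4,0}=q^3-q^2$.
\end{lemma}
\proof
Take first $n=p^2$ with $p$ odd. A character of order $p^2$ has $f\ge p+1$. So a totally ramified place has $d_v\geq 2(p-1)+(p^2-p)(p+1)$, which is too large for \eqref{rh}. Without such a place we have $h\geq1$, and any ramified place has $d_v\ge 2(p^2-p)>6$. An unramified cover is impossible because $p^2\nmid 6$.

Next let $n=4$ and $p=2$. The pairs $(f(2\chi_v),f(\chi_v))$ with $0<d_v\le14$ are $(0,2)$, $(0,4)$, $(0,6)$, $(2,3)$, $(2,4)$, $(2,6)$. They have $d_v=4,8,12,8,10,14$. Hence $h=0$, and the ramification is either $(2,6)$, or $(2,4)$ together with $(0,2)$.

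The group of $1$-units is a product of copies of the Witt vectors $W(\FF_q)$ indexed by the odd integers. From this one finds $q^2(q-1)^2$ local characters of kind $(2,6)$ and $q(q-1)^2$ of kind $(2,4)$. Dividing by the stabilizers in $\mathrm{PGL}_2(\FF_q)$ of one and of two points, we get
$$c_{4,0}=q(q-1)+q(q-1)^2=q^3-q^2.$$

For $n=8$ a totally ramified place has $d_v\ge 2+2\cdot3+4\cdot5$, which is too large. Without such a place $C/\sigma^2$ has positive genus, and we have just excluded this. Finally let $n=4m$ with $m$ odd. Then $\sigma$ fixes the unique fixed point of $\sigma^m$, where the first ramification break is $1$. In a cyclic inertia group $m$ divides the positive lower breaks, so $m=1$.
\qed

\medskip
It remains to list the cases $n=pm$ with $m>1$ and $p\nmid m$. Write $\chi=(a,b)$, with $a$ of order $m$ and $b$ of order $p$. Let $g'$ be the genus of the cover defined by $a$, and let $m_v$ be the order of $a_v$. The Hurwitz formula for $C$ over this cover reads
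$$
\sum_{b_v\ne0}\Bigl(m\bigl(f(b_v)-1\bigr)+\frac m{m_v}\Bigr)\deg v=\frac{6-p(2g'-2)}{p-1}.
$$
The right side is $10,6,2$ for $p=2$ and $g'=0,1,2$. It is $6,3,0$ for $p=3$ and $g'=0,1,2$, and it is $4$ for $p=5$ and $g'=0$. Each term on the left is at least $m+1$.

If $g'=0$, then $a$ is totally ramified at two points and nowhere else. If $g'=1$ and $a$ is ramified, then $m\ne5$. If $g'=2$, then $b$ is unramified, so $h=1$ and $m=2$. This leaves the cases in Table 2. The fifth column gives the exponents $f(b_v)$ at the geometric branch points of $b$, with a star where $a$ is ramified too.
$$
\begin{array}{|c|c|c|c|l|l|}\hline
p&m&g'&h&f(b_v)&\text{mass}\\ \hline
2&3&0&0&4^*&2\e_3q\\
2&3&0&0&2^*,2&2\e_3(q-1)^2\\
2&3&1&0&2&2\e_3q(q-1)\\
2&3&1&1&2&q^2-3q+3\\
2&5&0&0&2&2\eta_5(q-1)\\
2&9&0&0&2^*&6\e_9\\ \hline
3&2&0&0&2^*,2^*&q-1\\
3&2&0&0&3&q(q-1)\\
3&2&1&0&2^*&q(q-1)\\
3&2&2&1&\text{none}&q^2-2q+2\\
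3&5&0&0&2^*&4\e_5\\ \hline
5&2&0&0&2&q-1\\
5&3&0&0&2^*&2\e_3\\ \hline
\end{array}
$$
\centerline{\sc Table 2: \rm Wild Automorphisms of Mixed Order}

\section{The masses of the strata}\label{sec3}

\textbf{Quotients of genus $0$.} By Lemma \ref{poisson}, the mass is the number of admissible families $(\chi_v)$ divided by $\#\mathrm{PGL}_2(\FF_q)=q^3-q$.

In the tame case a type contributes only if it is stable under multiplication by $q$. Suppose it is, and has $r$ points. Take the equivariant point count of $\M_{0,r}$ and pass to the invariants under the permutations preserving the labels. The mass is the trace there of a permutation inducing multiplication by $q$. For $r=3$ this gives $1$, and for the type $(1^{10})$ it gives $q^7$. For $r=4,5,6$ the equivariant counts are \cite{Ge}
\begin{gather*}
q\,s_4-s_{2,2},\qquad q^2s_5-q\,s_{3,2}+s_{3,1,1},\\
q^3s_6-q^2s_{4,2}+q(s_{4,1,1}+s_{3,2,1})-(s_{4,1,1}+s_{3,3}+s_{2,2,1,1}).
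\end{gather*}
Pieri's rule now yields the last column of Table 1. For instance, among the terms for $r=6$ only $s_6$, $s_{4,2}$, $s_{3,3}$ have $\mathfrak S_3\times\mathfrak S_3$-invariants. The interchange of the factors acts on these by $1,1,-1$. So the type $(1^3,2^3)$ has mass $q^3-q^2-1$ or $q^3-q^2+1$, according as $q\equiv1$ or $2\pmod 3$.

In the wild case we use \eqref{local}. Consider the families of order $p$ with exponent $2$ at exactly $k$ geometric points and no other ramification. Summing over the ways Frobenius can permute the points, their mass is
\begin{align*}
\tfrac12(q-1)+\tfrac12(q-1)&=q-1&&(k=2),\\
\tfrac16(q-1)^3+\tfrac12(q-1)(q^2-1)+\tfrac13(q^3-1)&=q^3-q^2&&(k=3).
\end{align*}

The rows of Table 2 with $h=0$ follow from this and \eqref{local}. In the third row, for example, $a$ has type $(1^3)$ or $(2^3)$ and requires $\e_3=1$. The three branch points and the wild point form a configuration of mass $q$, and there are $q-1$ choices for $b_v$. In the first row there are two choices for $a$ and $q(q-1)$ for $b_v$, and the two points have a stabilizer of order $q-1$.

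\begin{proposition}\label{pzero}
For $p=2,3,5$ we have $c_{p,0}=q^7$, $2q^3-q^2$, $2q-1$ respectively.
\end{proposition}
\proof
For $p=2$, formula \eqref{local} shows that the families, counted by the degree of the conductor, have generating series
\begin{equation}\label{as}
Z(qt^2)/Z(t^2),
\end{equation}
where $Z$ is the zeta function of $D$. For $D=\PP^1$ the coefficient of $t^{10}$ is $q^{10}-q^8$.

For $p=3$ the exponents are $(6)$, $(3,3)$ or $(2,2,2)$. The masses are $q^2$, $q^2(q-1)$ and $q^3-q^2$. For $p=5$ the exponents are $(4)$ or $(2,2)$, with masses $q$ and $q-1$.
\qed

\medskip
For $h\geq1$ we need the terms $T\neq0$ of Lemma \ref{poisson}. If $p\nmid n$, then $K(\sqrt[n]{f_T})$ is an unramified extension of the function field $K$ of $D$, and it is not a constant field extension. For $n=2$ and odd $q$ let $\psi$ be its character. The generating series of the $T$-th term is then $L(t,\psi)/Z(t^2)$.

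If $n=p$, then $\omega_T=df_T/f_T$ is a non-zero regular differential. The local characters with $f\le k$ are the maps $x\mapsto\mathrm{Tr}\,\mathrm{Res}(u\,dx/x)$, where $u$ has a pole of order less than $k$. Hence
\begin{equation}\label{schmid}
\sum_{f(\chi_v)\le k}\zeta^{\chi_v(f_T)}=
\begin{cases}\#\{\chi_v: f(\chi_v)\le k\}&\text{if }\mathrm{ord}_v\,\omega_T\geq k-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $p=2$ the generating series of the $T$-th term is therefore $1/Z(t^2)$ if $h=1$. If $h=2$, then $\omega_T$ has one double zero and the series is $(1+qt^2)/Z(t^2)$.

\medskip
\textbf{Quotients of genus $1$.} Here $D$ underlies an elliptic curve $E$, and $\#\Aut D=e\,\#\Aut E$ with $e=\#E(\FF_q)$. Write $\int\varphi$ for $\sum_E\varphi(E)/\#\Aut E$. Put $[k]=(q^k-1)/(q-1)$, and let $V_k$ be the trace of Frobenius on $\mathrm{Sym}^kH^1(E)$. Then
$$
Z(t)=1+e\sum_{k\ge1}[k]t^k,\qquad 1/Z(t)=1-e\sum_{k\geq1}V_{k-1}t^k .
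$$
The Eichler--Shimura theory gives $\int1=q$, $\int V_1=0$ and $\int V_2=-1$. Hence $\int e=q^2+q$ and $\int eV_1=1-q^2$.

Let $\nu_d(E)$ be the number of rational points of order $d$, and put $y_d=\int\nu_d$. The Tate normal forms give $y_2=y_3=q-1$ for all $q$, and $y_4=q-2$ for odd $q$. They also give $y_6=q-3$ for $p\geq5$ and $y_6=q-2$ for $p=2,3$.

For odd $q$ we have $\int\nu_2V_2=-2$, since $\Gamma_0(2)$ has two cusps and no cusp forms of weight $4$. For even $q$ we have $\int\nu_2V_2=-1$. Indeed, $\nu_2=1$ on ordinary curves, and the automorphism group of the supersingular curve has no invariants in $\mathrm{Sym}^2H^1$.

\begin{proposition}\label{one}
The masses with $h=1$ are as follows.
\begin{enumerate}
\item $c_{2,1}=q^6-q^4-q+2$.
\item $c_{3,1}=2\e_3q^3$ for $p\ne3$, and $c_{3,1}=q^3-q^2$ for $p=3$.
\item $c_{4,1}=q^2-2q+3$ for $p\neq2$.
\item $c_{6,1}=q^2-2q+3$ for $p\ge5$, and it has the value in Table 2 for $p=2,3$.
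\end{enumerate}
\end{proposition}
\proof
(1) We need the coefficient of $t^6$, divided by $e$. Since $L(t,\psi)=1$, each $T\ne0$ gives $-V_2$ in every characteristic. For odd $q$ the term $T=0$ comes from $Z(t)/Z(t^2)$ and gives
$$\textstyle\int\bigl([6]-e[4]-e[2]V_1-V_2\bigr)=q^6-q^4-q.$$
For even $q$ it comes from \eqref{as} and gives
$$\textstyle\int\bigl(q^3[3]-eq^2[2]-eqV_1-V_2\bigr)=q^6-q^4-q+1.$$
Subtracting $\int\nu_2V_2$, we get the same result in both cases.

(2) Let $p\neq3$. The two types require $\e_3=1$. For each of them the term $T=0$ gives $\int([3]-e)=q^3$. A term $T\ne0$ has series $L(t,\psi)/L(t^2,\psi^2)=1$, with $\psi$ an unramified cubic character, and gives $0$.

For $p=3$ there is one ramified point, with exponent $3$. The term $T=0$ gives $\int q(q-1)$, and the other terms vanish by \eqref{schmid}.

(3) Geometrically the cover is given by points $P\ne Q$ and a line bundle $L$ with $L^4\cong\mathcal O(P+3Q)$. Taking $Q$ as origin, this is an elliptic curve with a point $R=L(-Q)$ such that $4R\ne0$. Replacing $\sigma$ by $\sigma^{-1}$ replaces $R$ by $-R$, which does not change the isomorphism class. So for all odd $q$ the mass is $\int e-q-y_2-y_4$.

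(4) In every characteristic $\chi$ has an unramified part of order $3$ and a part of order $2$ whose conductor has degree $2$. The first part contributes a factor $\nu_3$. The series used in (1) show that the second contributes $q-\nu_2$ for odd $q$ and $q-1-\nu_2$ for even $q$. The mass is $qy_3-y_6$, respectively $(q-1)y_3-y_6$.
\qed

\medskip
\textbf{Quotients of genus $2$.} Only $n=2$ and $n=3$ occur.

\begin{proposition}\label{two}
We have $c_{2,2}=q^5+q^4-q^3+q^2$ for odd $q$, and $c_{2,2}=q^5-2q^3+q^2$ for even $q$.
\end{proposition}
\proof
For odd $q$ the term $T=0$ gives $\#(\M_{2,2}/\mathfrak S_2)(\FF_q)=q^5+q^4$, see \cite{Be}. For even $q$ it gives $(q-1)\,\#\M_{2,1}(\FF_q)=q^5-q^3$.

For odd $q$ the polynomial $L(t,\psi)$ has leading term $qt^2$. So in every characteristic a term $T\ne0$ gives $q-\#D(\FF_q)$. The hyperelliptic twist preserves $J[2]$ and replaces $\#D(\FF_q)$ by $2q+2-\#D(\FF_q)$. Hence these terms add up to minus the mass of the pairs $(D,T)$ with $T\neq0$. Such a $T$ is the same as an unordered pair of distinct Weierstrass points.

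For odd $q$ this mass is $\#(\M_{0,6}/\mathfrak S_2\times\mathfrak S_4)(\FF_q)=q^3-q^2$. For even $q$, put the two points at $0$ and $\infty$. The normal forms are
$$
y^2+y=\alpha x+\beta/x+\gamma/(x+1)\quad(\alpha\beta\gamma\ne0),\qquad
y^2+y=\alpha x^3+\beta x+1/x\quad(\alpha\ne0).
$$
They are unique up to interchanging $\alpha$ and $\beta$ in the first form. The mass is $(q^2-q)(q-1)+(q^2-q)=q^3-q^2$ again.
\qed

\begin{proposition}\label{three}
We have $c_{3,2}=q^3-q^2$ for all $q$.
\end{proposition}
\proof
The cover $C\to D$ is unramified, and the hyperelliptic involution acts on $J$ by $-1$. So geometrically $C$ is an $\mathfrak S_3$-cover of $\PP^1$, and $(C,\sigma)\cong(C,\sigma^{-1})$. Its quotient by a transposition is a curve $E$ of genus $1$, with a map $E\to\PP^1$ of degree $3$ that has no totally ramified point. Conversely, the Galois closure of such a map is an unramified triple cover of a curve of genus $2$. Thus $c_{3,2}$ is the mass of the curves of genus $1$ with a base point free pencil of degree $3$ without totally ramified points.

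We sieve over the reduced rational divisors $Y$ of totally ramified points, with the M\"obius function $\mu(Y)$ as weight. By the Hurwitz formula there are at most three such points. The case $Y=0$ gives $\int(q^2+q+1-e)=q^3$. The case $\deg Y=1$ gives $-\int q=-q^2$.

If $Y$ contains geometric points $P\ne Q$, the pencil is spanned by $3P$ and $3Q$. The involution $x\mapsto P+Q-x$ preserves the pencil and acts on $Y$ as a transposition. Now $\mu(Y)$ is $(-1)^{\deg Y}$ times the sign of Frobenius on $Y$. So the contributions of the twists of such an object cancel.
\qed

\section{The calculation of $N_4(q)$}\label{sec4}

Put $c_n=\sum_hc_{n,h}$. Table 3 collects \eqref{m4}, Tables 1 and 2, Lemma \ref{psquare} and the propositions of Section \ref{sec3}. All the other $c_n$ vanish.
{\small
$$
\begin{array}{|r|l|l|}\hline
n&c_n\text{ for }p\nmid n&c_n\text{ for }p\mid n\\ \hline
1&q^9+q^8+q^7-q^6&\\
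2&q^7+q^6+q^5-q^3+q^2-q+2&q^7+q^6+q^5-q^4-2q^3+q^2-q+2\\
3&2q^3-2q^2+1+\e_3(4q^3-2)&4q^3-3q^2\\
4&q^3-3q+4+2\e_4q^2&q^3-q^2\\
5&q+\eta_5(2q-4)+4\e_5q&2q-1\\
6&q^2-q+1+4\e_3q^2&q^2-3q+3+\e_3(4q^2-4q+2)\quad(p=2)\\
 &&3q^2-3q+1\quad(p=3)\\
8&2\eta_8(q-1)&0\\
9&6\e_9&0\\
10&2\eta_5(q-1)+8\e_5&2\eta_5(q-1)\quad(p=2),\qquad q-1\quad(p=5)\\
12&2\e_3+4\e_{12}&0\\
15&8\e_{15}&4\e_5\quad(p=3),\qquad 2\e_3\quad(p=5)\\
16&4\theta&0\\
18&6\e_9&6\e_9\quad(p=2),\qquad 0\quad(p=3)\\ \hline
\end{array}
$$}
\centerline{\sc Table 3: \rm The Contributions $c_n$}
\medskip

Adding up the entries as in \eqref{sum} proves the following.

\begin{theorem}\label{main}
For every prime power $q$, the number of isomorphism classes of curves of genus $4$ over $\FF_q$ is
\begin{align*}
N_4(q)={}&q^9+q^8+2q^7+q^5+2q^3-4q+8\\
&+4\e_3(q^3+q^2)+2\e_4q^2+\eta_5(4q-6)+\e_5(4q+8)+2\eta_8(q-1)\\
&+12\e_9+4\e_{12}+8\e_{15}+4\theta+\delta_p,
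\end{align*}
where $\delta_p=0$ for $p\geq7$, and
\begin{align*}
\delta_2&=-q^4-q^3-q^2+q-2-4\e_3q-8\e_5,\\
\delta_3&=2q^3+q^2-2q-1+4\e_5,\\
\delta_5&=2q-2+2\e_3 .
\end{align*}
\end{theorem}

For example, if $q=2$ the non-zero $c_n$ are $c_1,\dots,c_6$, with values $832$, $196$, $9$, $4$, $2$, $1$. Their sum is $1044$, in agreement with the census in \cite{X}.
$$
\begin{array}{|c|r|r|r|r|r|}\hline
q&2&3&4&5&7\\ \hline
N_4(q)&1044&30967&361572&2503421&47784551\\ \hline
\end{array}
$$
\centerline{\sc Table 4: \rm Some Values of $N_4(q)$}

\section{Curves of higher genus}\label{sec5}

A function $F$ on the primes is \emph{polynomial on residue classes} if there are an integer $M$ and polynomials $P_r\in\QQ[x]$ such that $F(p)=P_r(p)$ whenever $p\equiv r\pmod M$.

Let $\mathcal I_g$ be the stack of pairs $(C,\sigma)$. For almost all $p$, the number $N_g(p)$ is the trace of Frobenius on the virtual Galois representation
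$$
e_c(\mathcal I_g)=\sum_i(-1)^i\,[H^i_c(\mathcal I_g\otimes\overline\QQ,\overline\QQ_\ell)].
$$
We look for a constituent of weight $1$ that cannot cancel. The proof of the first lemma uses the induction of Arbarello and Cornalba \cite{AC}.

\begin{lemma}\label{weight}
Let $W$ be a component of $\mathcal I_g\otimes\overline\QQ$ with invariants $n$ and $h$. Over a sufficiently large number field, each irreducible constituent of weight $1$ of $H^*_c(W)$ occurs in $H^1$ of the modular curve $X_1(n)$ or of the Fermat curve of degree $n$. If $h=0$, there are no such constituents.
\end{lemma}
\proof
If $h=0$, the coarse space of $W$ is a finite quotient of $\M_{0,r}$, whose cohomology is Tate.

In general, order the branch points and compactify by admissible covers. This gives a smooth proper stack with a normal crossings boundary \cite{ACV}. By the weight spectral sequence it suffices to treat $H^1(\overline S)$, where $\overline S$ is the normalized closure of a stratum $S$.

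Up to finite \'etale covers, $S$ is a product of stacks $\M_{\gamma,r}$. By Harer \cite{Ha}, the rational homological dimension of $\M_{\gamma,r}$ and of its finite \'etale covers is at most $r-3$ for $\gamma=0$, at most $4\gamma-5$ for $r=0$, and at most $4\gamma-4+r$ otherwise. Hence $H^1_c(S)=0$ if $\dim S\ge2$. Then $H^1(\overline S)$ injects into $H^1$ of the boundary of $\overline S$, and by purity into $H^1$ of the normalized boundary. By induction we may assume $\dim S=1$.

Now just one component of the quotient curve varies. It has genus $1$ and one special point, or genus $0$ and four special points. The admissible cover is determined by the covers of the components and by the choice of points above the nodes, which fixes the gluing.

In the first case the varying cover is unramified. It is induced from a cyclic isogeny of degree dividing $n$, and the origin is a point above the special point. So $X_1(n)$ dominates $\overline S$. In the second case the cover is $y^n=x^a(x-1)^b(x-\lambda)^c$. Its points above $0,1,\lambda,\infty$ are rational over $\overline\QQ(\lambda^{1/n},(1-\lambda)^{1/n})$. So the Fermat curve dominates $\overline S$.
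\qed

\begin{lemma}\label{newform}
For every even $n\geq14$ there is a newform of weight $2$ on $\Gamma_1(n)$, without complex multiplication, none of whose twists has smaller level.
\end{lemma}
\proof
Twisting cannot lower the exponent of a prime $l$ in the level if $l\,\|\,n$, or if the character of the form has full conductor at $l$. A form that is Steinberg at some prime has no complex multiplication.

Let $\omega(m)$ be the number of prime factors of $m$, and put $P(m)=\prod_{l^k\|m}\frac12l^{k-1}(l+1)$. Let $\xi$ be an even non-trivial character modulo $m$ that has full conductor at each prime whose square divides $m$. The formula of Cohen and Oesterl\'e \cite{CO} gives
$$
\dim S_2(m,\xi)=2^{\omega(m)}\Bigl(\frac{P(m)}{12}-\frac12\Bigr)-\frac A4-\frac B3 .
$$
Here $A$ and $B$ are the sums of $\xi$ over the roots modulo $m$ of $x^2+1$ and of $x^2+x+1$.

Suppose first that $n=2m$ with $m$ odd, and take $\xi$ even and primitive modulo $m$. The newforms of level $n$ and character $\xi$ are Steinberg at $2$. Their number is $2^{\omega(m)}P(m)/12+A/4+2B/3$. Since $|A|,|B|\le 2^{\omega(m)}$, this is positive if $P(m)>11$ or $A=B=0$. That leaves $n=14,26,34,38,42$. These numbers are squarefree conductors of elliptic curves over $\QQ$.

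Suppose next that $4\mid n$ and $n=lm$, with $l$ an odd prime, $l\nmid m$ and $m\ne4$. Take $\xi$ even and primitive modulo $m$. Then $A=B=0$. There are $(l-1)2^{\omega(m)}P(m)/12>0$ newforms of level $n$ and character $\xi$, and they are Steinberg at $l$.

In the remaining cases $4\mid n$, and either $n/4$ is prime or all exponents in $n$ are at least $2$. We can then choose $\xi$ even and primitive modulo $n$, with no quadratic component at an odd prime. All eigenforms in $S_2(n,\xi)$ are new. At a prime $l\mid n$, inertia acts on their Galois representations through $1\oplus\xi_l$.

Suppose one of them has complex multiplication by $k$. Then the odd primes dividing $n$ split in $k$, and $\xi_2$ is the character of $k$ on $\ZZ_2^*$. So $k$ is $\QQ(i)$ or $\QQ(\sqrt{-2})$, and it is determined by $\xi$. The Hecke character is determined by $\xi$ and the choice of a prime above each odd $l\mid n$. Thus at most $2^{\omega(n)-1}$ forms have complex multiplication. This settles the case $P(n)>12$ and leaves $n=16,20,28$.

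For $n=16$ the character $\xi_2$ is not quadratic, and for $n=28$ the prime $7$ is inert in $\QQ(i)$. So no form has complex multiplication, while the dimensions are $1$ and $2$. For $n=20$ take the elliptic curve of conductor $20$. A twist of least level has level dividing $20$, and $X_1(d)$ is rational for $d\le10$.
\qed

\begin{theorem}\label{nonporc}
For $g\geq8$ the function $p\mapsto N_g(p)$ is not polynomial on residue classes.
\end{theorem}
\proof
Put $n=2g-2$. Let $\rho$ be the Galois representation of a newform as in Lemma \ref{newform}, and let $K$ be a sufficiently large Galois number field. By Ribet \cite{Ri}, the restriction $\rho_K$ of $\rho$ to $K$ is irreducible of dimension $2$.

It does not occur in the cohomology of a Fermat curve, which is potentially abelian. Nor does it occur in $H^1(X_1(n'))$ for $n'<n$. Indeed, two irreducible representations that agree over $K$ and stay irreducible there differ by a character of $\mathrm{Gal}(K/\QQ)$, and our form has no twist of smaller level.

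Consider a component of $\mathcal I_g$ with $h\geq1$, where $\sigma$ has order $n'$ and the ramification indices are $m_i$. Then
$$
n=n'\Bigl(2h-2+\sum_i(1-1/m_i)\Bigr).
$$
The factor in brackets is at least $1$. It equals $1$ only if $h=1$ and there are exactly two branch points, both of index $2$. By Lemma \ref{weight}, only the locus $W$ of these last covers can contain $\rho_K$.

A point of $W$ is a curve $E$ of genus $1$, a reduced divisor $Y$ of degree $2$, and a line bundle $L$ with $L^n\cong\mathcal O(\frac n2Y)$. The cover is connected if and only if $T=L^{-2}(Y)$ has order exactly $n/2$. As $L$ has degree $1$, it fixes an origin on $E$.

If we allow $Y$ to be non-reduced, we obtain a $\PP^1$-bundle over $Y_1(n/2)$. The divisors $Y=2R$ correspond to the points $R$ for which $2R$ has order $n/2$. They form a copy of $Y_1(n)$, together with a copy of $Y_1(n/2)$ if $n/2$ is odd. So the multiplicity of $\rho_K$ in $e_c(W)$, and hence in $e_c(\mathcal I_g)$, equals its multiplicity in $H^1(X_1(n))$. This is positive.

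Now suppose that $N_g(p)=P_1(p)$ for all primes $p\equiv1\pmod M$. We may assume that $K$ contains the $M$-th roots of unity. Then $e_c(\mathcal I_g)$ has trace $P_1(p)$ at almost all primes of degree one of $K$. By Chebotarev's theorem and the linear independence of characters, its restriction to $K$ is a combination of powers of the cyclotomic character. This contradicts the presence of $\rho_K$.
\qed

\medskip
In particular, $N_8(q)$ is not polynomial on residue classes, although $\#\M_8(\FF_q)$ is a polynomial. The obstruction is the elliptic curve $X_1(14)$.

\end{document}
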